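\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,dsfont}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\one}{\mathds{1}}

\begin{document}

\title[Sharp uniform bounds for the heat content]{Sharp uniform bounds for the heat content of open sets with $R$-smooth boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For open sets in $\R^m$ with $R$-smooth boundary and finite measure we prove (i) a bound of order $t^{3/2}$ for the remainder in the two-term formula for the heat content, valid for all $t>0$ and with the best possible constant for every $m\ge3$, (ii) that this inequality is false for $m=2$, where it holds with twice the constant, (iii) that the best constant in the bound of van den Berg and Gittins is of order $m^2$.
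\end{abstract}
\maketitle

\section{Introduction}
Let $D$ be a non-empty open set in $\R^m$, $m\ge2$, with finite Lebesgue measure $|D|$. Suppose that the temperature at time $0$ is $\one_D$, and that heat flows freely in $\R^m$. With
\[
p(x,y;t)=(4\pi t)^{-m/2}e^{-|x-y|^2/(4t)},
\]
the \emph{heat content} and the \emph{heat loss} of $D$ at time $t$ are
\[
H_D(t)=\int_Ddx\int_Ddy\,p(x,y;t),\qquad F_D(t)=|D|-H_D(t).
\]
If $D$ has finite perimeter $\Per(D)$ then we put
\[
E_D(t)=H_D(t)-|D|+\pi^{-1/2}\Per(D)t^{1/2}.
\]
It is known that $E_D(t)\ge0$ (Ledoux \cite{L}), and that $E_D(t)=o(t^{1/2})$ as $t\downarrow0$ \cite{MPPP}. For smooth boundaries there is a complete asymptotic series in $t^{1/2}$ \cite{vdBG}, and for $C^{1,1}$ boundaries the expansion up to order $t^{3/2}$ was obtained by Angiuli, Massari and Miranda \cite{AMM}. See \cite{DM} for sets with positive reach, and \cite{vdBGi2} for monotonicity and convexity in $t$. For a ball $B_R$ of radius $R$ we shall see in Section \ref{sec3} that
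\begin{equation}\label{ball}
E_{B_R}(t)=\frac{m^2-1}{12\sqrt\pi}\Per(B_R)R^{-2}t^{3/2}+O(t^{5/2}),\quad t\downarrow0.
\end{equation}
(The formula for the coefficient $h_3$ displayed in the arXiv version of \cite{vdBGi} does not agree with \eqref{ball}. It is not used here.)

We are concerned with bounds which hold for every $t>0$ and every set in the following class.

\begin{definition}
The boundary of $D$ is $R$-smooth if each $x\in\partial D$ is the point of tangency of two open balls of radius $R$, one contained in $D$ and the other in $\R^m-\bar D$.
\end{definition}

For such sets $\Per(D)=\Hd^{m-1}(\partial D)$, and van den Berg and Gittins \cite[Theorem 2]{vdBGi} proved that
\begin{equation}\label{old}
|E_D(t)|\le m^32^{m+2}|D|R^{-2}t,\quad t>0.
\end{equation}
We know of no later improvement of \eqref{old}. In view of \eqref{ball}, the best that one can hope for is that the leading term for the ball bounds $E_D(t)/\Per(D)$ for all $D$ and all $t$. We show that this is true if and only if $m\ge3$.

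\begin{theorem}\label{T1}
Let $m\ge3$, and let $D\subset\R^m$ be open with $R$-smooth boundary and $|D|<\infty$. Then for all $t>0$,
\begin{equation}\label{main}
0\le E_D(t)\le\frac{m^2-1}{12\sqrt\pi}\Per(D)R^{-2}t^{3/2}\le\frac{m(m^2-1)}{12\sqrt\pi}|D|R^{-3}t^{3/2}.
\end{equation}
Both upper bounds are asymptotically attained by $B_R$ as $t\downarrow0$, so that neither constant can be reduced.
\end{theorem}

\begin{theorem}\label{T2}
Let $D\subset\R^2$ be open with $R$-smooth boundary and $|D|<\infty$.

\noindent\textup{(i)} For all $t>0$,
\begin{equation}\label{plane}
0\le E_D(t)\le\frac1{2\sqrt\pi}\Per(D)R^{-2}t^{3/2}.
\end{equation}
The factor $\frac12$ cannot be replaced by $0.31$. In particular \eqref{main} is false for $m=2$.

\noindent\textup{(ii)} For all $t>0$,
\begin{equation}\label{disc}
\frac{E_D(t)}{\Per(D)}\le\frac{E_{B_R}(t)}{\Per(B_R)}+\pi^{-1/2}t^{1/2}e^{-R^2/t},
\end{equation}
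and $R^2$ in the exponent cannot be replaced by a larger number.
\end{theorem}

We have not determined the best constant in \eqref{plane}. It is not attained by a disc: the proof of (ii) shows that two discs give a larger ratio for every $t$.

For $m\ge4$ we use the covariogram of $D$, a standard tool for perimeters and heat content \cite{Ga,CG}, whose cubic term in $\R^3$ goes back to Kirste and Porod \cite{KP}. Replacing $D$ by the interior and exterior balls, as in \cite{vdBGi}, loses a factor of $2$ in this term. We avoid the loss by a reflection property of $R$-smooth sets. For $m=3$ the bound \eqref{main} is exact for the ball up to an exponentially small error, and a finer argument is needed. We use the classical representation of the heat semigroup by the wave equation (see \cite{CGT}), an obstacle problem on each normal segment, and the Gauss--Bonnet theorem.

The theorems also determine the constant in \eqref{old} up to a factor less than $3$.

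\begin{corollary}
For $m\ge2$, the smallest constant $C_m$ which can replace $m^32^{m+2}$ in \eqref{old} satisfies $m^2/(4\pi)\le C_m\le m^2/5$.
\end{corollary}
\begin{proof}
Put $c_2=\frac12$ and $c_m=(m^2-1)/12$ for $m\ge3$. Since $F_D\ge0$ we have $E_D(t)\le\pi^{-1/2}\Per(D)t^{1/2}$. Taking the geometric mean with \eqref{main} or \eqref{plane}, and using $\Per(D)\le m|D|/R$ (Proposition \ref{P1}), we find $C_m\le m(c_m/\pi)^{1/2}\le m^2/5$. For the unit ball and $t=4\pi/m^2$ we have $E_D(t)=H_D(t)+|D|\ge|D|$, which gives the lower bound.
\end{proof}

Section \ref{sec2} contains the geometrical facts which we need. Theorem \ref{T1} is proved in Section \ref{sec3} for $m\ge4$ and in Section \ref{sec4} for $m=3$. Theorem \ref{T2} is also proved in Section \ref{sec4}.

\section{Geometrical results for sets with $R$-smooth boundary}\label{sec2}
By scaling we assume from now on that $R=1$, and $D$ denotes an open set with $1$-smooth boundary and finite measure. We write $B(x;r)$ for the open ball with centre $x$ and radius $r$, $B=B(0;1)$, and $\omega_m=|B|$. Integrals over hypersurfaces are with respect to $\Hd^{m-1}$. The interior and exterior balls at $x\in\partial D$ are $B(x-\nu(x);1)$ and $B(x+\nu(x);1)$, where $\nu$ is the outward unit normal. The first proposition is standard (compare \cite[Section 2]{vdBGi}).

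\begin{proposition}\label{P1}
\textup{(i)} Every point of $\bar D$ is in the closure of a unit ball contained in $D$. Every point of $\R^m-D$ is in the closure of a unit ball contained in $\R^m-\bar D$.

\noindent\textup{(ii)} $\partial D$ is a compact $C^{1,1}$ hypersurface, with principal curvatures $|k_i|\le1$ almost everywhere. The map $(x,s)\mapsto x+s\nu(x)$ is a locally bi-Lipschitz bijection from $\partial D\times(-1,1)$ onto the open $1$-neighbourhood of $\partial D$, with Jacobian $\prod_{i=1}^{m-1}(1+k_is)$. Distinct components of $\partial D$ are at distance at least $2$.

\noindent\textup{(iii)} $\Per(D)\le m|D|$.
\end{proposition}
\begin{proof}
(i) Let $y$ be at distance $\delta>0$ from $\partial D$. If $\delta\ge1$ take $B(y;1)$. Otherwise let $x\in\partial D$ be a nearest point. Then $B(y;\delta)$ is disjoint from one of the two balls at $x$. Hence $y=x\pm\delta\nu(x)$, and $y$ lies in the other ball.

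(ii) By (i) an unbounded $D$ would contain infinitely many disjoint unit balls. So $D$ is bounded, and it is $C^{1,1}$ by \cite[Lemma 2.2]{AKSZ}. Interior balls are disjoint from exterior balls, so $|x-x'\pm(\nu(x)+\nu(x'))|\ge2$ for $x,x'\in\partial D$. Squaring and adding gives $|\nu(x)-\nu(x')|\le|x-x'|$. Therefore $|k_i|\le1$ and
\[
|x+s\nu(x)-x'-s\nu(x')|\ge(1-|s|)|x-x'|.
\]
The signed distance from $x+s\nu(x)$ to $\partial D$ is $s$, and the map is onto by the proof of (i). This proves the statement about the map. It follows that the $1$-neighbourhoods of distinct components are disjoint.

(iii) By (ii), $|D|\ge\Per(D)\int_0^1ds\,(1-s)^{m-1}$.
\end{proof}

Next we show that near a boundary point, reflection in the tangent plane maps the part of $D$ above that plane into $\bar D$. For $y=(\hat y,y_m)\in\R^m$ let $y^*=(\hat y,-y_m)$.

\begin{proposition}\label{P2}
Suppose that $0\in\partial D$ and $\nu(0)=e_m$. If $y\in D$, $y_m>0$ and $|y|^2\le2+y_m$, then $y^*\in\bar D$.
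\end{proposition}
\begin{proof}
Suppose that $y^*\notin\bar D$. Let $\lambda=(1+y_m)^{-1}$ and
\[
z=(\lambda\hat y,0)=(1-\lambda)e_m+\lambda y^*=(1-\lambda)(-e_m)+\lambda y.
\]
The hypothesis gives $\lambda|y^*-e_m|^2=\lambda|y+e_m|^2\le3$.

If $z\in D$, then $z$ is in the closure of some $B(c;1)\subset D$. Let $f(u)=|u-c|^2-1$. Then $f(z)\le0$ and $f(y^*)>0$. Also $f(e_m)\ge3$, because $B(c;1)$ and $B(e_m;1)$ are disjoint. Hence
\[
f(z)=(1-\lambda)f(e_m)+\lambda f(y^*)-\lambda(1-\lambda)|y^*-e_m|^2>0,
\]
a contradiction. If $z\notin D$, we take $B(c;1)\subset\R^m-\bar D$ with $z$ in its closure. The same computation, with $-e_m$ and $y$ in place of $e_m$ and $y^*$, is again a contradiction.
\end{proof}

In $\R^3$, a boundary component of small area is close to a unit sphere.

\begin{proposition}\label{P3}
Let $m=3$, let $\Sigma$ be a component of $\partial D$ with area $A$, and let $\Omega$ be the bounded domain enclosed by $\Sigma$.

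\noindent\textup{(i)} $\int_\Sigma dx\,(1-k_1k_2)\ge A-4\pi\ge0$.

\noindent\textup{(ii)} If $A<16\pi/3$ then there is a point $c=c(\Sigma)$ such that
\[
B(c;1)\subset\Omega\subset B(c;2),\qquad|\Omega-B(c;1)|\le3^{-1/2}(A-4\pi),
\]
and on $B(c;3)-\Sigma$ either $\one_D=\one_\Omega$ or $\one_D=1-\one_\Omega$. The balls $B(c(\Sigma);2)$ belonging to different such components are disjoint.
\end{proposition}
\begin{proof}
The two balls at a point of $\Sigma$ lie on opposite sides of $\Sigma$. So $\Omega$ has $1$-smooth boundary, and contains a ball $B(c;1)$. By the isoperimetric inequality,
\begin{equation}\label{iso}
\frac{4\pi}3\le|\Omega|\le\frac{4\pi}3\Big(\frac A{4\pi}\Big)^{3/2}.
\end{equation}
Hence $A\ge4\pi$. By the Gauss--Bonnet theorem, $\int_\Sigma dx\,k_1k_2=2\pi\chi(\Sigma)\le4\pi$. (This holds for $C^{1,1}$ surfaces: apply \cite[Theorem 5.19]{F} to $\bar\Omega$, which has positive reach.) This proves (i).

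Now let $A<16\pi/3$. The bound on $|\Omega-B(c;1)|$ follows from \eqref{iso}, since $\alpha^{3/2}-1\le\sqrt3(\alpha-1)$ for $1\le\alpha\le\frac43$. Moreover $|\Omega|<\frac{4\pi}3(\frac43)^{3/2}<\frac{9\pi}4$. If $\Omega\not\subset B(c;2)$, then by Proposition \ref{P1}(i) $\Omega$ contains a second unit ball whose centre is at distance at least $1$ from $c$. The union of the two balls has volume at least $9\pi/4$, which is impossible.

If $\Omega$ met another component of $\partial D$, it would contain a ball of radius $2$, which is also impossible. So $\partial D-\Sigma$ is at distance at least $2$ from $\bar\Omega$, and does not meet $B(c;3)$. Hence exactly one of the connected sets $\Omega$ and $B(c;3)-\bar\Omega$ lies in $D$, and the other lies outside $D$. Finally, the domains enclosed by two such components are disjoint and at distance at least $2$, so the corresponding centres are at distance at least $4$.
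\end{proof}

\section{Proof of Theorem \ref{T1} for $m\ge4$}\label{sec3}
We begin with some formulae valid for all $m\ge2$. Let $g_D(z)=|D\cap(D+z)|$ be the covariogram of $D$. With the unitary Fourier transform,
\begin{equation}\label{fourier}
\begin{split}
|D|-g_D(z)&=\int_{\R^m}d\xi\,(1-\cos(z\cdot\xi))|\hat\one_D(\xi)|^2,\\
F_D(t)&=\int_{\R^m}d\xi\,(1-e^{-t|\xi|^2})|\hat\one_D(\xi)|^2.
\end{split}
\end{equation}
In particular $F_D$ is increasing. Put $a=(m-1)/2$. Projection onto the equatorial plane gives
\begin{equation}\label{cap}
\int_{\{\theta\in S^{m-1}:\,\theta_m>h\}}d\theta\,\theta_m=\omega_{m-1}(1-h^2)^a,\quad0\le h\le1.
\end{equation}
We define
\[
\varphi(r)=\frac1{\omega_{m-1}\Per(D)}\int_{S^{m-1}}d\theta\,\big(|D|-g_D(r\theta)\big).
\]
We have $F_D(t)=\int dz\,p(0,z;t)(|D|-g_D(z))$ and $\int dz\,p(0,z;t)(z_m)_+=(t/\pi)^{1/2}$. In polar coordinates these give
\begin{equation}\label{Fphi}
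F_D(t)=\pi^{-1/2}\Per(D)t^{1/2}\,
\frac{\int_0^\infty dr\,\varphi(r)r^{m-1}e^{-r^2/(4t)}}{\int_0^\infty dr\,r^me^{-r^2/(4t)}}.
\end{equation}
For smooth $f$ the divergence theorem gives
\[
\int_Ddy\,(f(y)-f(y+r\theta))=-\int_0^rds\int_{\partial D}dx\,(\nu(x)\cdot\theta)f(x+s\theta).
\]
We integrate over $\theta$ and let $f$ run through mollifications of $\one_D$. Since $|\partial D|=0$ we obtain
\begin{equation}\label{psi}
\begin{split}
\varphi(r)&=\frac1{\Per(D)}\int_{\partial D}dx\int_0^rds\,\psi(x;s),\\
\psi(x;s)&=-\frac1{\omega_{m-1}}\int_{S^{m-1}}d\theta\,(\nu(x)\cdot\theta)\one_D(x+s\theta).
\end{split}
\end{equation}
By \eqref{cap}, $\psi\le1$. So $\varphi(r)\le r$, and we recover $E_D\ge0$. Let
\[
\varphi_0(r)=r-\frac{m-1}{24}r^3.
\]
With $\varphi_0$ in place of $\varphi$, the quotient in \eqref{Fphi} equals $1-(m^2-1)t/12$. Thus the first upper bound in \eqref{main} is equivalent to
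\begin{equation}\label{goal}
\int_0^\infty dr\,(\varphi(r)-\varphi_0(r))r^{m-1}e^{-r^2/(4t)}\ge0.
\end{equation}
The second follows from Proposition \ref{P1}(iii), which is an equality for $B$. For $D=B$ we have $\psi(x;s)=(1-s^2/4)_+^a$ by \eqref{cap}. Hence $|\varphi-\varphi_0|\le Cr^5$ for all $r>0$, which proves \eqref{ball} and the sharpness of \eqref{main}.

The next two lemmas control $\varphi$ for small and for large $r$ respectively.

\begin{lemma}\label{L1}
If $m\ge4$ then $\varphi\ge\varphi_0$ on $[0,\sqrt2]$, and $\varphi\ge\varphi_0+\frac1{60}$ on $[\sqrt2,\sqrt3]$.
\end{lemma}
\begin{proof}
Fix $x\in\partial D$, and choose coordinates such that $x=0$ and $\nu(x)=e_m$. Then
\[
\omega_{m-1}\psi(x;s)=\int_{\{\theta_m>0\}}d\theta\,\theta_m\big(\one_D(s\theta^*)-\one_D(s\theta)\big).
\]
Let $0<s\le\sqrt3$ and $h(s)=(s-2/s)_+$, so that $h(s)\le s/2$. If $\theta_m>s/2$ then $s\theta$ is in the exterior ball and $s\theta^*$ is in the interior ball, so the bracket equals $1$. If $\theta_m>h(s)$ and $s\theta^*\notin\partial D$, then it is non-negative by Proposition \ref{P2}. It is always at least $-1$. By \eqref{cap} and Bernoulli's inequality we have, for almost every $s$,
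\[
\psi(x;s)\ge(1-s^2/4)^a-\big(1-(1-h(s)^2)^a\big)\ge(1-s^2/4)^a-ah(s)^2.
\]
For $0\le u<1$ the function $a\mapsto((1-u)^a-1)/a$ is non-decreasing, and $(1-u)^{3/2}\ge1-\frac32u+\frac38u^2$. Since $a\ge\frac32$, we obtain $(1-u)^a\ge1-au+au^2/4$. By \eqref{psi},
\[
\varphi(r)\ge\varphi_0(r)+aJ(r),\qquad J(r)=\int_0^rds\,\Big(\frac{s^4}{64}-h(s)^2\Big),\quad r\le\sqrt3.
\]
On $[0,\sqrt2]$, $J(r)=r^5/320\ge0$. On $[\sqrt2,\sqrt3]$, $J'(r)$ has the sign of the decreasing function $r^2/8-r+2/r$, so the minimum of $J$ is at an endpoint. We have
\[
J(\sqrt2)=\frac{\sqrt2}{80}>\frac1{90},\qquad
J(\sqrt3)=\frac{9\sqrt3}{320}+\frac{13\sqrt3-16\sqrt2}3=0.0117\ldots>\frac1{90}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L2}
If $m\ge3$ then $r\mapsto r\varphi(r)$ is non-decreasing.
\end{lemma}
\begin{proof}
The uniform probability measure on $S^{m-1}$ is the average of those on the unit spheres of the $3$-dimensional subspaces $V$. The mean of $r(1-\cos(r\theta\cdot\xi))$ over such a sphere is $r-k^{-1}\sin(kr)$, where $k$ is the length of the projection of $\xi$ onto $V$. This is non-decreasing in $r$, and the lemma follows from \eqref{fourier}.
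\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} for $m\ge4$]
Let $Y(r)=r(\varphi(r)-\varphi_0(r))$. By Lemma \ref{L1}, $Y\ge0$ on $[0,\sqrt2]$ and $Y\ge\sqrt2/60$ on $[\sqrt2,\sqrt3]$. By Lemma \ref{L2},
\[
Y(r)\ge\frac{\sqrt2}{60}+(r^2-3)\Big(\frac{m-1}{24}(r^2+3)-1\Big),\quad r\ge\sqrt3.
\]
If $m\ge5$ then $Y\ge0$ everywhere, and \eqref{goal} holds.

Let $m=4$, and put $y=r^2$ and $\beta=1/(4t)$. Twice the integral in \eqref{goal} is at least
\[
\frac{\sqrt2}{60}\int_2^\infty dy\,y^{1/2}e^{-\beta y}+\frac18\int_3^\infty dy\,(y-3)(y-5)y^{1/2}e^{-\beta y}.
\]
We use $y^{1/2}\ge\sqrt2$ in the first integral and $(y-5)y^{1/2}\ge\sqrt5(y-5)$ in the second. This gives the lower bound
\[
\frac{e^{-2\beta}}\beta\Big(\frac1{30}-\frac{\sqrt5}4\,\frac{\beta-1}{\beta^2}e^{-\beta}\Big)
\ge\frac{e^{-2\beta}}\beta\Big(\frac1{30}-\frac{\sqrt5}{27e}\Big)>0,
\]
where we have used $e^\beta\ge e\beta$ and $(\beta-1)\beta^{-3}\le4/27$.
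\end{proof}

\section{Proofs of Theorem \ref{T1} for $m=3$ and of Theorem \ref{T2}}\label{sec4}
Let $m\in\{2,3\}$, and let $G_\tau$ be the fundamental solution of the wave equation at time $\tau>0$. For $m=3$ it is $(4\pi\tau)^{-1}$ times surface measure on $\{|z|=\tau\}$. For $m=2$ it has density $(2\pi)^{-1}(\tau^2-|z|^2)^{-1/2}$ on $\{|z|<\tau\}$. In both cases $G_\tau$ is a positive measure of mass $\tau$ supported in $\{|z|\le\tau\}$, and convolution with $G_\tau$ is the Fourier multiplier $|\xi|^{-1}\sin(\tau|\xi|)$.

For a bounded Borel set $K$ let $v_K(y;\tau)=(G_\tau*\one_K)(y)$. This is defined for every $y$, and $v_K(\cdot\,;\tau)\in H^1(\R^m)$. We put
\[
\Psi_D(\tau)=2\int_{\R^m}dy\,|\nabla v_D(y;\tau)|^2=2\int_{\R^m}d\xi\,\sin^2(\tau|\xi|)|\hat\one_D(\xi)|^2.
\]
Then $0\le\Psi_D\le2|D|$, and by \eqref{fourier},
\begin{equation}\label{wave}
F_D(t)=2(\pi t)^{-1/2}\int_0^\infty d\tau\,\Psi_D(\tau)e^{-\tau^2/t}.
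\end{equation}
We write $v_B(y;\tau)=w(|y|;\tau)$. We usually suppress $\tau$, and primes denote derivatives in the first variable. If $\tau<1$ then $w$ is continuous, $w(\rho)=\tau$ for $\rho\le1-\tau$, and $w(\rho)=0$ for $\rho\ge1+\tau$. Define
\[
q(\tau)=\begin{cases}\tau-\frac23\tau^3,&m=3,\ \tau>0,\\
\tau\,{}_2F_1(-\frac12,\frac12;1;\tau^2),&m=2,\ 0<\tau<1.\end{cases}
\]

\begin{lemma}\label{L3}
If $0<\tau<1$ then $-\rho^{m-1}w'(\rho)$ is bounded and increasing on $(1-\tau,1+\tau)$, and
\[
\frac{\Psi_B(\tau)}{\Per(B)}=2\int_{1-\tau}^{1+\tau}d\rho\,\rho^{m-1}w'(\rho)^2=q(\tau).
\]
\end{lemma}
\begin{proof}
Let $m=3$. For any $\tau>0$, the mean of $v_K$ over $\{|y|=\rho\}$ equals
\begin{equation}\label{mean}
\frac1{8\pi\rho}\int_{K\cap\{|\rho-\tau|<|y|<\rho+\tau\}}\frac{dy}{|y|}.
\end{equation}
In particular,
\begin{equation}\label{w3}
w(\rho)=\frac{1-(\rho-\tau)^2}{4\rho},\quad|1-\tau|<\rho<1+\tau.
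\end{equation}
So $-\rho^2w'(\rho)=(1-\tau^2+\rho^2)/4$, and both assertions follow by direct computation.

Let $m=2$, and let $P_\alpha(\eta)={}_2F_1(-\alpha,\alpha+1;1;(1-\eta)/2)$ be the Legendre function. Suppose that $|1-\rho|<\tau<1+\rho$, and put $\eta=\cos\theta_0=(1+\rho^2-\tau^2)/(2\rho)$. The gradient of $\one_B$ is $-\nu$ times arc length on $\partial B$. So by the Mehler--Dirichlet formula \cite[(14.12.1)]{DLMF},
\begin{equation}\label{w2}
-w'(\rho;\tau)=\frac1{2\pi}\int_{-\theta_0}^{\theta_0}\frac{d\theta\,\cos\theta}{(2\rho(\cos\theta-\cos\theta_0))^{1/2}}=\frac{P_{1/2}(\eta)}{2\rho^{1/2}}.
\end{equation}
If $\tau<1$ then $0<\eta<1$, so $\rho w'$ is bounded. Using $d\eta/d\rho=1-\eta/\rho$ and the recurrence $\eta P_{1/2}'-\frac12P_{1/2}=P_{-1/2}'$, we find
\[
(-\rho w')'=\tfrac12\rho^{-1/2}\big(\rho P_{1/2}'(\eta)-P_{-1/2}'(\eta)\big).
\]
This is positive, since the hypergeometric series show that $P'_{1/2}>0>P'_{-1/2}$.

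Next, $\sin^2(\tau|\xi|)=\int_0^\tau ds\,|\xi|\sin(2s|\xi|)$. By Plancherel's theorem and \eqref{w2},
\begin{align*}
\Psi_B(\tau)&=2\int_0^\tau ds\int_{\partial B}dx\int_{\partial B}dx'\,\nu(x)\cdot\nu(x')\,G_{2s}(x-x')\\
&=-4\pi\int_0^\tau ds\,w'(1;2s)=2\pi\int_0^\tau ds\,{}_2F_1(-\tfrac12,\tfrac32;1;s^2)=2\pi q(\tau).
\end{align*}
The first equality is justified by mollifying $\one_B$, as the kernel $\int_0^\tau ds\,G_{2s}$ is continuous apart from a logarithmic singularity at $0$.
\end{proof}

The following two lemmas give local lower bounds for $\Psi_D(\tau)$, for $\tau<1$ and for $\tau>1$ respectively.

\begin{lemma}\label{L4}
Let $\Sigma$ be a component of $\partial D$, let $T(\Sigma)$ be its open $1$-neighbourhood, and let $0<\tau<1$. If $m=2$ then
\[
2\int_{T(\Sigma)}dy\,|\nabla v_D|^2\ge\Hd^1(\Sigma)q(\tau).
\]
If $m=3$ then
\[
2\int_{T(\Sigma)}dy\,|\nabla v_D|^2\ge\Hd^2(\Sigma)q(\tau)+\frac12\Big(\tau(1-\tau^2)^{1/3}-q(\tau)\Big)\int_\Sigma dx\,(1-k_1k_2).
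\]
\end{lemma}
\begin{proof}
We use the coordinates of Proposition \ref{P1}(ii). For almost every $x\in\Sigma$, the function $s\mapsto v_D(x+s\nu(x))$ agrees almost everywhere on $(-1,1)$ with a locally absolutely continuous function $V=V_x$, and
\begin{equation}\label{tube}
\int_{T(\Sigma)}dy\,|\nabla v_D|^2\ge\int_\Sigma dx\int_{-\tau}^\tau ds\,V_x'(s)^2\prod_{i=1}^{m-1}(1+k_is).
\end{equation}
Since $G_\tau$ is positive with mass $\tau$, comparison with the two balls at $x$ gives
\[
w(1+s)\le V(s)\le\tau-w(1-s),\quad|s|<1.
\]
In particular $V(-\tau)=\tau$ and $V(\tau)=0$. So $W(s)=V(s)-w(1+s)$ is non-negative and vanishes at $\pm\tau$. By Lemma \ref{L3} and an integration by parts,
\[
\int_{-\tau}^\tau ds\,W'(s)w'(1+s)(1+s)^{m-1}\ge0.
\]
Expanding $V'^2=(w'+W')^2$ we obtain the inequality with the plus sign in
\begin{equation}\label{obst}
2\int_{-\tau}^\tau ds\,V'(s)^2(1\pm s)^{m-1}\ge q(\tau).
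\end{equation}
The same argument applied to $\tau-V(-s)$ gives the one with the minus sign. For $m=2$, $1+k_1s$ is a convex combination of $1+s$ and $1-s$, and the lemma follows.

For $m=3$ we have the convex combination
\begin{align*}
(1+k_1s)(1+k_2s)&=\frac{(1+k_1)(1+k_2)}4(1+s)^2+\frac{(1-k_1)(1-k_2)}4(1-s)^2\\
&\quad+\frac{1-k_1k_2}2(1-s^2).
\end{align*}
By Cauchy--Schwarz,
\begin{equation}\label{saddle}
2\int_{-\tau}^\tau ds\,V'(s)^2(1-s^2)\ge\frac{\tau^2}{\artanh\tau}\ge\tau(1-\tau^2)^{1/3}.
\end{equation}
The last step is a comparison of the power series of $\tau^{-1}\artanh\tau$ and $(1-\tau^2)^{-1/3}$. Both start with $1$, and the ratios of successive coefficients satisfy $\frac{2n+1}{2n+3}\le\frac{n+1/3}{n+1}$. We now insert \eqref{obst} and \eqref{saddle} into \eqref{tube}.
\end{proof}

\begin{lemma}\label{L5}
Let $m=3$, and let $\Sigma$ and $c$ be as in Proposition \ref{P3}(ii). Then for $\tau>1$,
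\[
2\int_{B(c;2)}dy\,|\nabla v_D|^2\ge4\pi q(\tau)-3^{-1/2}(A-4\pi)(\tau-1).
\]
\end{lemma}
\begin{proof}
For $\tau\ge2$ the right-hand side is negative. So let $\tau=1+\epsilon$ with $0<\epsilon<1$. We take $c=0$, and put $K=\Omega-B$, $\rho_1=\tau-1$ and $\rho_2=3-\tau<2$. On $B(0;\rho_2)$ the function $v_D$ depends only on $D\cap B(0;3)$. Hence $|\nabla v_D|=|\nabla(v_B+v_K)|$ almost everywhere there.

For $\rho_1<\rho<\rho_2$ we have $|\rho-\tau|<1$. So by \eqref{mean}, the mean of $v_K$ over $\{|y|=\rho\}$ is $U(\rho)/\rho$, where
\[
U(\rho)=\frac1{8\pi}\int_{K\cap B(0;\rho+\tau)}\frac{dy}{|y|}\le\frac{|K|}{8\pi}.
\]
The function $U$ is Lipschitz and non-decreasing. It is constant for $\rho\ge\tau$, because $K\subset B(0;2)$. Taking spherical means of the radial derivative and dropping a square, we get
\begin{equation}\label{lin}
2\int_{B(0;2)}dy\,|\nabla v_D|^2\ge8\pi\int_{\rho_1}^{\rho_2}d\rho\,\rho^2w'^2+16\pi\int_{\rho_1}^{\rho_2}d\rho\,\rho^2w'(U/\rho)'.
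\end{equation}
By \eqref{w3}, $(\rho w)'=(\tau-\rho)/2$, $w(\rho_1)=0$, and $w(\rho_2)=\epsilon(1-\epsilon)/(2-\epsilon)\le\epsilon/2$. For any Lipschitz function $f$ we therefore have
\[
\int_{\rho_1}^{\rho_2}d\rho\,\rho^2w'f'=\int_{\rho_1}^{\rho_2}d\rho\,\frac{\tau-\rho}2(\rho f)'-\rho_2w(\rho_2)f(\rho_2).
\]
With $f=U/\rho$ the integrand on the right is non-negative. So the last term in \eqref{lin} is at least $-\epsilon|K|$. With $f=w$ we find
\[
2\int_{\rho_1}^{\rho_2}d\rho\,\rho^2w'^2\ge\frac{1+(1-2\epsilon)^3}6-\epsilon^2=q(\tau)+3\epsilon^2-\frac23\epsilon^3\ge q(\tau).
\]
Since $|K|\le3^{-1/2}(A-4\pi)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} for $m=3$]
We have to show that
\[
F_D(t)\ge\pi^{-1/2}\Per(D)t^{1/2}\big(1-\tfrac23t\big).
\]
The left-hand side is increasing, and the right-hand side is largest at $t=\frac12$. So we may assume that $\beta=1/t\ge2$.

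Let $\Sigma$ be a component of $\partial D$ with area $A$. For $\tau<1$ let $\Psi_\Sigma(\tau)$ be the left-hand side in Lemma \ref{L4}. For $\tau>1$ let it be the left-hand side in Lemma \ref{L5} if $A<16\pi/3$, and $0$ otherwise. For each $\tau$ the regions of integration belonging to different components are disjoint, so $\Psi_D\ge\sum_\Sigma\Psi_\Sigma$. Since
\[
2(\pi t)^{-1/2}\int_0^\infty d\tau\,q(\tau)e^{-\tau^2/t}=\pi^{-1/2}t^{1/2}\big(1-\tfrac23t\big),
\]
it suffices by \eqref{wave} to prove that
\[
X:=\int_0^\infty d\tau\,\big(\Psi_\Sigma(\tau)-Aq(\tau)\big)e^{-\beta\tau^2}\ge0.
\]

We need three elementary estimates. Firstly, with $u=1-\tau^2$,
\[
\gamma:=\int_0^1d\tau\,\big(\tau(1-\tau^2)^{1/3}-q(\tau)\big)e^{-\beta\tau^2}
=\frac{e^{-\beta}}2\int_0^1du\,\Big(u^{1/3}-\frac13-\frac{2u}3\Big)e^{\beta u}.
\]
Expanding $e^{\beta u}$ and then using the arithmetic-geometric mean inequality gives
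\[
2e^\beta\gamma=\sum_{n=0}^\infty\frac{3n+2}{3(n+1)(n+2)(3n+4)}\frac{\beta^n}{n!}
\ge\frac1{12}+\frac{5\beta}{126}+\frac{\beta^2}{90}\ge\frac\beta{10}.
\]
Secondly, since $(\beta-2)\beta^{-3}\le1/27$,
\[
\lambda:=\int_1^\infty d\tau\,q(\tau)e^{-\beta\tau^2}=\frac{\beta-2}{6\beta^2}e^{-\beta}\le\frac{\beta e^{-\beta}}{162}.
\]
Thirdly, since $\tau^2\ge1+2(\tau-1)$ and $\beta\ge2$,
\[
\int_1^\infty d\tau\,(\tau-1)e^{-\beta\tau^2}\le\frac{e^{-\beta}}{4\beta^2}\le\frac{\beta e^{-\beta}}{32}.
\]

As $\gamma>0$, Lemma \ref{L4} and Proposition \ref{P3}(i) give
\[
X\ge\frac\gamma2(A-4\pi)-\lambda A+\int_1^\infty d\tau\,\Psi_\Sigma(\tau)e^{-\beta\tau^2}.
\]
If $A\ge16\pi/3$ then $A-4\pi\ge A/4$, and
\[
X\ge A\beta e^{-\beta}\Big(\frac1{160}-\frac1{162}\Big)>0.
\]
If $A<16\pi/3$ then by Lemma \ref{L5},
\[
X\ge(A-4\pi)\beta e^{-\beta}\Big(\frac1{40}-\frac1{162}-\frac1{32\sqrt3}\Big)\ge0,
\]
because the last bracket equals $0.00078\ldots$.
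\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $m=2$ and $\beta=1/t$. We sum the inequality of Lemma \ref{L4} over the components of $\partial D$, and use $\Psi_D\ge0$ for $\tau\ge1$. By \eqref{wave},
\begin{equation}\label{F2}
\frac{F_D(t)}{\Per(D)}\ge2(\pi t)^{-1/2}\int_0^1d\tau\,q(\tau)e^{-\beta\tau^2}.
\end{equation}

(i) The series of ${}_2F_1(-\frac12,\frac12;1;y)$ begins with $1-y/4$. Its remaining coefficients are negative, and their sum is $\frac2\pi-\frac34>-\frac18$. Hence $q(\tau)\ge\tau(1-\tau^2/4-\tau^4/8)$. By \eqref{F2}, \eqref{plane} follows once we show that
\[
\int_0^1dy\,\Big(1-\frac y4-\frac{y^2}8\Big)e^{-\beta y}\ge\int_0^\infty dy\,\Big(1-\frac y2\Big)e^{-\beta y}=t-\frac{t^2}2.
\]
The difference of the two sides, multiplied by $e^\beta$, is
\[
\int_0^1dy\,\Big(\frac y4-\frac{y^2}8\Big)e^{\beta(1-y)}-\frac{\beta-1}{2\beta^2}\ge\frac1{12}+\frac\beta{32}-\frac{\beta-1}{2\beta^2}.
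\]
This is positive, since $(\beta-1)/(2\beta^2)$ is at most $0$ for $\beta\le1$, at most $\frac3{32}$ for $1\le\beta\le\frac43$, and at most $\frac18$ for all $\beta$.

For the unit disc, with $z=1/(2t)$ and the modified Bessel functions $I_0,I_1$,
\[
F_B'(t)=\int_{\partial B}dx\int_{\partial B}dx'\,\nu(x)\cdot\nu(x')\,p(x,x';t)=\pi t^{-1}e^{-z}I_1(z).
\]
Hence $F_B(t)=\pi e^{-z}(I_0(z)+I_1(z))$. At $t=\frac12$ we obtain
\[
\frac{\sqrt\pi\,E_B(t)}{\Per(B)t^{3/2}}=2-\frac{\sqrt{2\pi}}e\big(I_0(1)+I_1(1)\big)=0.311\ldots,
\]
whereas \eqref{main} would give the upper bound $\frac14$.

(ii) By Lemma \ref{L3}, \eqref{wave} and $\Psi_B\le2|B|=\Per(B)$, the right-hand side of \eqref{F2} is at least
\[
\frac{F_B(t)}{\Per(B)}-2(\pi t)^{-1/2}\int_1^\infty d\tau\,e^{-\tau^2/t}\ge\frac{F_B(t)}{\Per(B)}-\pi^{-1/2}t^{1/2}e^{-1/t}.
\]
This is \eqref{disc}. Finally let $D=B\cup B(4e_2;1)$, which has $1$-smooth boundary. Then
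\[
\frac{E_D(t)}{\Per(D)}-\frac{E_B(t)}{\Per(B)}=\frac1{2\pi}\int_Bdx\int_{B(4e_2;1)}dy\,p(x,y;t).
\]
The right-hand side is positive for every $t$. Since the two discs are at distance $2$, it equals $e^{-(1+o(1))/t}$ as $t\downarrow0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKSZ} H. Aikawa, T. Kilpel\"ainen, N. Shanmugalingam, X. Zhong, Boundary Harnack principle for $p$-harmonic functions in smooth Euclidean domains, Potential Anal. 26 (2007), 281--301.
\bibitem{AMM} L. Angiuli, U. Massari, M. Miranda Jr, Geometric properties of the heat content, Manuscripta Math. 140 (2013), 497--529.
\bibitem{vdBG} M. van den Berg, P. Gilkey, Heat flow out of a compact manifold, J. Geom. Anal. 25 (2015), 1576--1601.
\bibitem{vdBGi} M. van den Berg, K. Gittins, Uniform bounds for the heat content of open sets in Euclidean space, Differential Geom. Appl. 40 (2015), 67--85; arXiv:1407.6139.
\bibitem{vdBGi2} M. van den Berg, K. Gittins, Qualitative properties of the heat content, Bull. Lond. Math. Soc. (2025), doi:10.1112/blms.70091.
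\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, J. Differential Geom. 17 (1982), 15--53.
\bibitem{CG} W. Cygan, T. Grzywny, Heat content for convolution semigroups, J. Math. Anal. Appl. 446 (2017), 1393--1414.
\bibitem{DM} P. De Fazio, M. Miranda Jr, Heat content asymptotics for sets with positive reach, arXiv:2507.23427.
\bibitem{F} H. Federer, Curvature measures, Trans. Amer. Math. Soc. 93 (1959), 418--491.
\bibitem{Ga} B. Galerne, Computation of the perimeter of measurable sets via their covariogram. Applications to random sets, Image Anal. Stereol. 30 (2011), 39--51.
\bibitem{KP} R. Kirste, G. Porod, R\"ontgenkleinwinkelstreuung an kolloiden Systemen. Asymptotisches Verhalten der Streukurven, Kolloid-Z. Z. Polym. 184 (1962), 1--7.
\bibitem{L} M. Ledoux, Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space, Bull. Sci. Math. 118 (1994), 485--510.
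\bibitem{MPPP} M. Miranda Jr, D. Pallara, F. Paronetto, M. Preunkert, Short-time heat flow and functions of bounded variation in $\R^N$, Ann. Fac. Sci. Toulouse Math. (6) 16 (2007), 125--145.
\bibitem{DLMF} F. W. J. Olver et al. (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.
\end{thebibliography}

\end{document}
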